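\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\kk}{{\boldsymbol{k}}}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title{Free divisors in a pencil by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pencils of curves, free divisors, Jacobian syzygies}
\subjclass[2020]{14C21, 14H50, 14N20, 32S22}

\begin{abstract}
Consider a pencil of plane curves of degree $n$ with smooth base locus.
Vall\`es proved that a union of $k\ge 2$ of its members is free with exponents
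$(2n-2,n(k-2)+1)$ exactly when no singular member is missing and the Jacobian
ideal is a local complete intersection. We give a short proof, which consists
in applying the chain rule and evaluating the result at a point. No Chern class,
length, Milnor number or Tjurina number is computed. We also show that no other
exponents can occur, which Vall\`es had left open for $k=3$ and $n\ge 5$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a field of characteristic zero, $S=\kk[x,y,z]$, and $\sO$
is the structure sheaf of $\p^2=\mathrm{Proj}(S)$. The gradient of a form $F$ is
written $\nabla F$. For a reduced curve $D=\{F=0\}$ of degree $d$, the
coordinates of $\nabla F$ generate the Jacobian ideal sheaf $\cJ_{\nabla F}$,
and their relations form a sheaf $\cT_D$ of rank two:
\[
0\longrightarrow \cT_D\longrightarrow \sO^3
\xrightarrow{\ \nabla F\ }\cJ_{\nabla F}(d-1)\longrightarrow 0.
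\]

\begin{rmk}
We identify a triple $\theta\in S^3$ with the derivation
$G\mapsto\theta(G)=\theta\cdot\nabla G$. Its degree is that of its coordinates.
Thus $\cT_D$ is the sheaf associated with the graded module
\[
T=\{\theta\in S^3 \mid \theta(F)=0\}=\textstyle\bigoplus_a\HH^0(\cT_D(a)).
\]
\end{rmk}

The following notion goes back to Saito \cite{Sa}.

\begin{dfn}
We call $D$ \emph{free with exponents} $(a,b)$ when $T$ has a basis of degrees
$a$ and $b$, or equivalently when $\cT_D\simeq\sO(-a)\oplus\sO(-b)$.
\end{dfn}

Artal and Cogolludo suggested that the singular members of a pencil should
together form a free curve. For pencils with smooth base locus, Vall\`es
\cite[Theorem 2.7]{V} found the exact statement, which is Theorem \ref{main}
below. There are three earlier approaches to it.
\begin{itemize}
\item Vall\`es counts the zeros of a canonical section of a twist of $\cT_D$.
He uses a second Chern class, the length of a determinantal scheme, the Tjurina
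numbers of $D$, and the equality of the Milnor and Tjurina numbers at points
where the Jacobian ideal is a complete intersection.
\item Dimca \cite[Theorem 1.14]{D} works over $\mathbb C$, with at least three
members and with weighted homogeneity as the local condition. He finds the
total Milnor number topologically and applies the numerical criterion of
du Plessis and Wall \cite{dPW}.
\item Di Gennaro, Ilardi, Mir\'o-Roig, Schenck and Vall\`es \cite{DIMSV} deduce
from Saito's criterion that freeness with the expected exponents amounts to $D$
containing a certain eigenscheme; see also \cite{AF}. Like \cite{NV}, this
allows singular base loci. To recover the theorem from it, one must still
describe that scheme, which need not be reduced, and translate the containment
into the complete intersection condition.
\end{itemize}

The proof given here needs neither a count nor a description of a scheme
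structure. The chain rule attaches a polynomial $h(\theta)$ to each
$\theta\in T$ (Lemma \ref{chain}), and $D$ is free with the expected exponents
exactly when these polynomials have no common zero. Their values at a singular
point are given by Euler's identity, because every $\theta\in T$ is radial there
(Lemma \ref{local}). The only outside results used are Nakayama's lemma, the
Nullstellensatz, Bertini's theorem and the vanishing of $\HH^1(\sO(m))$.

The proof is complete at the end of Section \ref{criterion}. From the same two
lemmas we then recover the second theorem of \cite{V} (Theorem \ref{omit}), and
we show that the exponents need not be prescribed (Theorem \ref{any}).

\section{Pencils with smooth base locus}

\subsection{Setting and notation}

We may assume that $\kk$ is algebraically closed. Indeed, a field extension
changes neither the degrees of the minimal generators of $T$ nor the minimal
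number of local generators of $\cJ_{\nabla F}$. We represent a point of $\p^2$
by a vector $p\in\kk^3$, and write $\theta_p\in\kk^3$ for the value of a triple
$\theta$ at $p$.

Let $f,g$ be forms of degree $n\ge1$ whose curves meet transversally, in a set
$B$ of $n^2$ points. The \emph{members} of the pencil are the curves
$\{\alpha f+\beta g=0\}$. Put
\[
\delta=\nabla f\wedge\nabla g,\qquad \Sigma=\{p\in\p^2\mid\delta_p=0\}.
\]
Then $\Sigma$ is the set of all singular points of members, and
$\Sigma\cap B=\emptyset$ by transversality. So a point of $\Sigma$ lies on just
one member, which is singular there. By Bertini's theorem \cite[III.10.9.2]{H},
a general member is smooth outside $B$, hence misses $\Sigma$. Since two plane
curves always meet, $\Sigma$ is finite. In particular all members are reduced,
and the coordinates of $\delta$ have no common factor.

Let $D=\{F=0\}$ be a union of $k\ge2$ distinct members, and put $e=n(k-2)+1$.
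We have $F=\Phi(f,g)$ for a binary form $\Phi(u,v)$ of degree $k$ without
repeated factor. With $U=(\partial_u\Phi)(f,g)$ and $V=(\partial_v\Phi)(f,g)$,
the chain rule and Euler's identity read
\begin{equation}\label{UV}
\nabla F=U\,\nabla f+V\,\nabla g,\qquad kF=Uf+Vg.
\end{equation}
The two partial derivatives of $\Phi$ vanish together only at the origin, so
$\{U=V=0\}=B$. Hence $U$ and $V$ are coprime forms of degree $n(k-1)$.

\subsection{Derivations tangent to a union of members}

\begin{lem}\label{chain}
For each $\theta\in T$ there is a unique $h(\theta)\in S$ such that
\begin{equation}\label{h}
\bigl(\theta(f),\theta(g)\bigr)=h(\theta)\,(V,-U).
\end{equation}
The homogeneous ideal $h(T)$ contains the coordinates of $\delta$. It therefore
defines a scheme $Z$ supported in $\Sigma$, and there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\sO(2-2n)\xrightarrow{\ \delta\ }\cT_D
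\xrightarrow{\ h\ }\cJ_Z(-e)\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{UV}, $\theta\in T$ means $U\theta(f)+V\theta(g)=0$. Since $U$ and $V$
are coprime, this gives \eqref{h}. The map $h$ is $S$-linear and lowers degrees
by $n(k-1)-(n-1)=e$. Its kernel consists of the triples orthogonal to $\nabla f$
and $\nabla g$. These are proportional to $\delta$, whose coordinates have no
common factor, so the kernel is $S\delta$. This gives \eqref{seq}.

Finally, the Koszul relation $\theta=(\partial_yF,-\partial_xF,0)\in T$
satisfies $\theta(f)=V(\partial_xf\,\partial_yg-\partial_yf\,\partial_xg)$ by
\eqref{UV}. So $h(\theta)$ is the third coordinate of $\delta$. The other two
are obtained by permuting $x,y,z$ cyclically.
\end{proof}

\begin{lem}\label{local}
Let $p$ be a singular point of a reduced plane curve $\{G=0\}$.
\begin{enumerate}
\item[(a)] $\cJ_{\nabla G}$ is a complete intersection at $p$ if and only if
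some homogeneous $\theta$ satisfies $\theta(G)=0$ and $\theta_p\neq0$.
\item[(b)] If $\theta(G)=0$, then $\theta_p=cp$ for some $c\in\kk$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The stalk of $\cJ_{\nabla G}$ at $p$ has height two, so it is a complete
intersection exactly when two elements generate it. By Nakayama's lemma, this
means that its three given generators satisfy a relation in which some
coefficient is a unit. Clearing denominators turns such a relation into a
derivation $\theta$ as stated, and conversely.

(b) Let $J\subset S$ be generated by the coordinates of $\nabla G$.
Differentiating $\theta\cdot\nabla G=0$ gives
$\theta(\partial_xG)=-(\partial_x\theta)\cdot\nabla G\in J$, and likewise for
$y$ and $z$. Hence $\theta(J)\subset J$. Let $\ell$ be a linear form vanishing
at $p$. Choose a form $q$ with $q(p)\ne0$ that vanishes at the finitely many
other singular points, and put $w=q\ell$. By the Nullstellensatz, $w^N\in J$ for
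some $N\ge1$. So $\theta^N(w^N)$ lies in $J$ and vanishes at $p$. By the Leibniz
rule,
\[
\theta^N(w^N)\equiv N!\,\theta(w)^N \pmod{w}.
\]
Therefore $0=\theta(w)(p)=q(p)\,\ell(\theta_p)$. As this holds for every $\ell$
vanishing at $p$, we get $\theta_p\in\kk p$.
\end{proof}

\begin{rmk}
The derivation $\delta$, the forms $U,V$ and a sequence of the shape \eqref{seq}
all appear in \cite{V}. Up to a constant, $h(\theta)$ is Saito's determinant
$\det((x,y,z),\delta,\theta)$ divided by $F$, a quotient used in \cite{dPW} and
in the construction of Bourbaki ideals \cite[Section 5]{DS}. Lemma
\ref{local}(a) is standard, and one direction is used in \cite{V}; the
corresponding test for weighted homogeneity is \cite[Theorem 3.1]{ABDM}. Lemma
\ref{local}(b) is a case of the classical fact that derivations in
characteristic zero preserve the singular locus \cite{Se}, and the argument with
$w^N$ is the usual one. The shortcut below comes from combining this fact with
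formula \eqref{h}.
\end{rmk}

\subsection{The freeness criterion}\label{criterion}

\begin{thm}[Vall\`es]\label{main}
Let $D$ be a union of $k\ge2$ distinct members of a pencil of curves of degree
$n\ge1$ with smooth base locus. The following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is free with exponents $(2n-2,\,n(k-2)+1)$;
\item[(ii)] every singular member is contained in $D$, and $\cJ_{\nabla F}$ is a
complete intersection at each point of $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
We show that each condition is equivalent to $Z=\emptyset$.

\smallskip

If $Z=\emptyset$, then \eqref{seq} splits, because $\HH^1(\sO(m))=0$ for all $m$
\cite[III.5.1]{H}. This gives (i). Conversely, (i) implies
$\dim\HH^0(\cT_D(e))=\dim\HH^0(\sO(e+2-2n))+1$. Then \eqref{seq} forces
$\HH^0(\cJ_Z)\neq0$, that is, $Z=\emptyset$.

\smallskip

For (ii), recall that $Z$ is supported in $\Sigma$. Fix $p\in\Sigma$, and let
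$\theta\in T$ be homogeneous.

Suppose that $p\notin D$. By \eqref{UV} and \eqref{h},
\begin{equation}\label{Fh}
kF\,h(\theta)=\theta\cdot(g\,\nabla f-f\,\nabla g).
\end{equation}
The two gradients are dependent at $p$, say $\nabla f(p)=\lambda\nabla g(p)$,
and then $f(p)=\lambda g(p)$ by Euler's identity. So the right side of
\eqref{Fh} vanishes at $p$. Since $F(p)\ne0$, every $h(\theta)$ vanishes at $p$.
Thus $p\in Z$.

Suppose that $p\in D$. Then $D$ contains the member through $p$, and so is
singular at $p$. By Lemma \ref{local}(b) we have $\theta_p=cp$. By Euler's
identity, the value of \eqref{h} at $p$ is
\[
cn\,\bigl(f(p),g(p)\bigr)=h(\theta)(p)\,\bigl(V(p),-U(p)\bigr).
\]
Both pairs are nonzero, since $p\notin B$. Hence $h(\theta)(p)\ne0$ if and only
if $\theta_p\ne0$. By Lemma \ref{local}(a), $p\notin Z$ if and only if
$\cJ_{\nabla F}$ is a complete intersection at $p$.

So $Z=\emptyset$ exactly when $\Sigma\subset D$ and $\cJ_{\nabla F}$ is a
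complete intersection at each point of $\Sigma$. This is (ii).
\end{proof}

\begin{rmk}\label{everywhere}
At a singular point $p\notin\Sigma$ of $D$ we have $\delta_p\ne0$, so
$\cJ_{\nabla F}$ is a complete intersection there by Lemma \ref{local}(a). In
(ii) one may therefore require it to be a local complete intersection
everywhere.
\end{rmk}

\subsection{Leaving out singular members}

The same lemmas give the description of $Z$ found in \cite[Theorem 2.10]{V}.

\begin{thm}[Vall\`es]\label{omit}
Suppose that the Jacobian ideal of the union of all singular members is a local
complete intersection. Then $Z$ is the disjoint union of the Jacobian schemes of
the singular members not contained in $D$.
\end{thm}

\begin{proof}
Fix $p\in\Sigma$. By \eqref{Fh}, a change of basis of the pencil multiplies $h$
by a nonzero constant, so we may assume that $\nabla f(p)=0$ and $g(p)\ne0$. Any
union of members passing through $p$ has an equation $fq$ with $q(p)\ne0$. By
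Euler's identity its Jacobian ideal contains $f$ locally at $p$, and so agrees
there with $\cJ_{\nabla f}$. In particular $\cJ_{\nabla f}$ is a complete
intersection at $p$. If $p\in D$, the previous proof now gives $p\notin Z$.

If $p\notin D$, then $\nabla F(p)\neq0$, so the Koszul relations generate
$\cT_D$ at $p$. By the proof of Lemma \ref{chain}, $\cJ_Z$ is then generated at
$p$ by the coordinates of $\delta$, which lie in $\cJ_{\nabla f}$. Conversely,
Lemma \ref{local} provides $\theta$ with $\theta(f)=0$ and $\theta_p=cp\neq0$.
We have $\theta\wedge\delta=\theta(g)\nabla f$ and $\theta(g)(p)=cn\,g(p)\ne0$.
Hence $\cJ_Z=\cJ_{\nabla f}$ at $p$.
\end{proof}

\section{The exponents are forced}

Could $D$ be free with other exponents? This is ruled out in
\cite[Remark 2.9]{V}, except for $k=3$ and $n\ge5$, where the question is left
open. The following argument treats all cases together, in the setting of
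Section 2. It uses Max Noether's theorem \cite[Section 5.5]{F}: as the curves
$\{f=0\}$ and $\{g=0\}$ meet transversally, every form vanishing on $B$ belongs
to the ideal $(f,g)$.

\begin{lem}\label{minimal}
The derivation $\delta$ is not an $S$-linear combination of elements of $T$ of
degree less than $2n-2$.
\end{lem}

\begin{proof}
Put $E=(x,y,z)$, and let $\theta\in T$ have degree $a<2n-2$. The points of $B$
are singular on $D$, so $\theta\wedge E$ vanishes on $B$ by Lemma
\ref{local}(b). Hence $\theta\wedge E=fA+gA'$ for triples $A,A'$ of degree
$a+1-n$. Taking the scalar product with $E$ shows that $g$ divides $A\cdot E$.
This form has degree $a+2-n<n$, so $A\cdot E=0$.

If $\delta$ were a combination of such derivations, we would likewise have
$\delta\wedge E=fA+gA'$, with $A$ of degree $n-1$ and $A\cdot E=0$. But Euler's
identity gives $\delta\wedge E=nf\,\nabla g-ng\,\nabla f$. So $g$ divides
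$A-n\nabla g$, which has degree $n-1$ and must vanish. Then
$A\cdot E=n^2g\neq0$, a contradiction.
\end{proof}

\begin{thm}\label{any}
For all $k\ge2$ and $n\ge1$, the curve $D$ is free exactly when it contains
every singular member and $\cJ_{\nabla F}$ is a local complete intersection. Its
exponents are then $(2n-2,\,n(k-2)+1)$.
\end{thm}

\begin{proof}
By the proof of Theorem \ref{main} and by Remark \ref{everywhere}, it suffices
to show that $Z=\emptyset$ whenever $T$ is free. Write $\delta$ in a homogeneous
basis of $T$. By Lemma \ref{minimal}, one of its two coefficients is a nonzero
constant. So $T/S\delta$ is cyclic, and the ideal $h(T)$ is principal. It
contains the coordinates of $\delta$, which have no common factor. Hence
$h(T)=S$.
\end{proof}

\section{Examples}

\begin{itemize}
\item \textbf{Fermat arrangement.} Take $f=x^n-y^n$, $g=y^n-z^n$ and
$F=fg(f+g)$. The well-known derivation
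\[
\theta=(x^{n+1},y^{n+1},z^{n+1})-\tfrac23(x^n+y^n+z^n)\,(x,y,z)
\]
kills $F$ and satisfies $g\,\theta(f)-f\,\theta(g)=nF$. By \eqref{Fh},
$h(\theta)=n/3$. So $\delta$ and $\theta$ form a basis of $T$, of degrees $2n-2$
and $n+1$.

\item \textbf{A pencil with no free union.} Take the quintic
$f=x^2y^2z+x^5+y^5$, also considered in \cite{ABDM}, and a general quintic $g$.
Suppose that $\cJ_{\nabla f}$ is a complete intersection at $p=(0,0,1)$. By
Lemma \ref{local}, $\partial_zf$ is then a combination of $\partial_xf$ and
$\partial_yf$ in the local ring at $p$:
\[
x^2y^2=a\,(2xy^2+5x^4)+b\,(2x^2y+5y^4).
\]
Setting $y=0$ shows that $y$ divides $a$, and similarly $x$ divides $b$. But then
the right side has no term in $x^2y^2$, which is absurd. If $p\in D$, the
Jacobian ideals of $F$ and $f$ agree at $p$, as in the proof of Theorem
\ref{omit}. If $p\notin D$, a singular member is missing. By Theorem \ref{any},
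no union of two or more members of this pencil is free.
\end{itemize}

\end{document}
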